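\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\alt}{\operatorname{prod}}

\title[Cyclic splittings of Artin groups]{A short proof of the cyclic splitting theorem for all Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jones, Mangioni and Sartori proved that an Artin group on at least three generators splits over virtually cyclic subgroups exactly when its defining graph has a separating vertex. We give a short proof, which uses only textbook facts on trees and Coxeter groups, and no structure theory of Artin groups. The same lemmas also recover their JSJ decomposition.
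\end{abstract}

\maketitle

\section*{Introduction}
Let $\Gamma$ be a finite simplicial graph in which every edge $\{a,b\}$ carries an integer label $m_{ab}\ge 2$, and write $\alt(a,b,n)$ for the alternating word $aba\cdots$ with $n$ letters. The \emph{Artin group} $A_\Gamma$ is generated by the vertices of $\Gamma$, with one relation
\[
\alt(a,b,m_{ab})=\alt(b,a,m_{ab})
\]
for every edge. It is a \emph{right-angled} Artin group (RAAG) if all labels equal $2$.

\subsection*{Cyclic splittings}
A vertex $v$ is \emph{separating} if the graph $\Gamma-v$ is disconnected. Such a vertex exhibits $A_\Gamma$ as an amalgam over $\langle v\rangle$. The following converse is due to Clay for RAAGs \cite{Clay}, and to Jones, Mangioni and Sartori in general \cite[Theorem 2.1]{JMS}.

\begin{thmintro}[see Theorem~\ref{thm:split}]\label{thmintro:split}
Let $\Gamma$ be a finite labelled simplicial graph on at least two vertices. If $\Gamma$ has exactly two vertices, or has a separating vertex, then $A_\Gamma$ splits over $\Z$. Otherwise $A_\Gamma$ does not split over virtually cyclic subgroups.
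\end{thmintro}

The omitted one-vertex graph gives the group $\Z$. This splits only over the trivial group, as any action of $\Z$ on a tree without a fixed point is free.

\subsection*{JSJ decompositions}
The second main result of \cite{JMS} concerns an explicit graph of groups $J(\Gamma)$, recalled in Definition~\ref{defn:J}. It follows in a few lines from the lemmas behind Theorem~\ref{thmintro:split}.

\begin{thmintro}[see Theorem~\ref{thm:JSJ}]\label{thmintro:JSJ}
If $\Gamma$ is connected and has at least three vertices, then $J(\Gamma)$ is a JSJ decomposition of $A_\Gamma$ over virtually cyclic subgroups.
\end{thmintro}

\subsection*{Comparison with earlier proofs}
The only earlier proof of Theorem~\ref{thmintro:split} that we know of is the one in \cite{JMS}, which is modelled on Clay's. It first treats graphs with a Hamiltonian cycle, by a case analysis of a closed chain of $\Z^2$ subgroups built from vertices and centres of dihedral Artin groups. A covering lemma then gives the general case. The subgroups that arise are controlled by van der Lek's theorem on standard parabolic subgroups and their intersections \cite{vdL}. Theorem~\ref{thmintro:JSJ} requires a further argument for edges lying on no cycle.

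For RAAGs, Groves and Hull \cite{GH} found a more direct route: once every vertex has a fixed point in a tree, either the whole group has one, or the vertices fixing a suitable edge of the tree separate $\Gamma$. (Compare \cite{MT} for Coxeter groups.) We follow this route. There are two obstacles to doing so with arbitrary labels, and each is removed by a short lemma.
\begin{itemize}
\item Adjacent vertices need not commute. However, on \emph{any} tree, two elliptic elements satisfying an Artin relation have a common fixed point (Lemma~\ref{lem:artin}). This makes the cycles, the chains of $\Z^2$ subgroups and the covering lemma unnecessary, and it also handles edges lying on no cycle.
\item The abelianisation of $A_\Gamma$ may be cyclic, so it need not detect that a subgroup is not virtually cyclic. However, the elements we need are linearly independent in an abelian quotient of the \emph{pure} Artin group (Lemma~\ref{lem:rank}). This computation replaces van der Lek's theorem.
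\end{itemize}

These lemmas have precedents. For virtually cyclic edge stabilisers, the conclusion of Lemma~\ref{lem:artin} is obtained in \cite[Section 3]{JMS} by a longer ping-pong argument on the fixed tree of the centre; see also \cite[Lemma 4.2]{WY} for actions on trees of dihedral Artin groups with odd label. The homomorphism in Lemma~\ref{lem:rank} is that of \cite[Proposition 2.1]{Digne}, and goes back to Tits \cite{Tits}; Davis and Huang \cite{DH} also use abelianised pure Artin groups to prove independence of central elements of parabolic subgroups. Finally, Lemma~\ref{lem:centraliser} is a form of the axis argument used in \cite{Clay,GH,JMS}. We prove all three in full.

\subsection*{Organisation of the paper}
Section~\ref{sec:background} contains two lemmas on trees. Theorem~\ref{thmintro:split} is proved in Section~\ref{sec:split}, and Theorem~\ref{thmintro:JSJ} in Section~\ref{sec:JSJ}.

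\section{Background}\label{sec:background}

\begin{notation}
Groups act on simplicial trees without inversions, and we identify a tree with its metric realisation. A \emph{$VC$-tree} for $G$ is a tree with a $G$-action whose edge stabilisers are virtually cyclic (possibly finite). The group $G$ \emph{splits} over a class of subgroups if it acts on a tree with no global fixed point and with edge stabilisers in that class.
\end{notation}

We use the following standard facts \cite[\S I.6]{Serre}. An element $g$ is either \emph{elliptic}, in which case its fixed points form a non-empty subtree $\Fix(g)$, or \emph{loxodromic}, in which case it acts as a non-trivial translation on a unique invariant line, its \emph{axis}. Finitely many pairwise intersecting subtrees have a common point (the \emph{Helly property}). Note also that two disjoint subtrees lie in different components of the complement of the midpoint of some edge, namely any edge of the shortest path between them.

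\begin{lemma}\label{lem:artin}
Let $a,b$ act elliptically on a tree $T$. If $\alt(a,b,m)=\alt(b,a,m)$ for some $m\ge2$, then $\Fix(a)\cap\Fix(b)\neq\emptyset$.
\end{lemma}

\begin{proof}
Otherwise there is a midpoint $x$ of an edge such that the two components of $T-\{x\}$ are $U_a\supseteq\Fix(a)$ and $U_b\supseteq \Fix(b)$. We claim that
\[
a(T-U_a)\subseteq U_a\qquad\text{and}\qquad b(T-U_b)\subseteq U_b.
\]
Indeed, pick $p\in\Fix(a)$. If both $y$ and $ay$ lay outside $U_a$, then the geodesic $[p,ay]=a[p,y]$ would contain both $x$ and $ax$. These points are equidistant from $p$, so we would get $ax=x$, which is false. The second inclusion is symmetric.

By induction, $\alt(a,b,n)\,x\in U_a$ and $\alt(b,a,n)\,x\in U_b$ for all $n\ge1$. For $n=m$ this contradicts the relation.
\end{proof}

\begin{lemma}\label{lem:centraliser}
If $g\in G$ is centralised by a subgroup $H\le G$ which surjects onto $\Z^3$, then $g$ is elliptic in every $VC$-tree for $G$.
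\end{lemma}

\begin{proof}
Suppose that $g$ is loxodromic. As $H$ commutes with $g$, it preserves the axis of $g$ and acts on it by translations. The kernel $N$ of this action fixes an edge, so it is virtually cyclic. But $H/N$ is cyclic, so the image of $N$ in $\Z^3$ has rank at least two, a contradiction.
\end{proof}

\section{Cyclic splittings of Artin groups}\label{sec:split}

\begin{thm}\label{thm:split}
For a finite labelled simplicial graph $\Gamma$ on at least two vertices, the following are equivalent:
\begin{enumerate}
\item[(a)] $\Gamma$ has exactly two vertices, or has a separating vertex;
\item[(b)] $A_\Gamma$ splits over $\Z$;
\item[(c)] $A_\Gamma$ splits over virtually cyclic subgroups.
\end{enumerate}
\end{thm}

For an edge $\{a,b\}$ with label $m$, put $\delta_{ab}=(ab)^m$. Applying the defining relation to each half of this word gives $\delta_{ab}=(ba)^m=\delta_{ba}$. Since $a(ba)^m=(ab)^ma$, the element $\delta_{ab}$ commutes with $a$, and likewise with $b$.

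The \emph{Coxeter group} $W$ is the quotient of $A_\Gamma$ by the squares of the vertices; we write $\bar v$ for the image of $v$. We need two basic facts \cite[\S\S 5.3--5.5]{Humphreys}: the product $\bar a\bar b$ has order exactly $m_{ab}$ for every edge $\{a,b\}$, and no $\bar v$ lies in the subgroup generated by the images of the other vertices.

\begin{lemma}\label{lem:rank}
Let $a,b,c$ denote distinct vertices of $\Gamma$.
\begin{enumerate}
\item\label{item:two} The group $\langle a^2,b^2\rangle$ surjects onto $\Z^2$. In particular, a virtually cyclic subgroup of $A_\Gamma$ contains at most one vertex.
\item\label{item:path} If $a$ and $c$ are adjacent to $b$, then $\langle b^2,\delta_{ab},\delta_{bc}\rangle$ surjects onto $\Z^3$.
\item\label{item:edge} If $\{a,b\}$ is an edge with $m_{ab}\ge3$, then $\langle a^2,b^2,\delta_{ab}\rangle$ surjects onto $\Z^3$.
\end{enumerate}
\end{lemma}

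\begin{proof}
Let $M$ be the free abelian group with basis $\{e_w\}_{w\in W}$, on which $W$ acts by $u\cdot e_w=e_{uwu^{-1}}$. For a vertex $v$, set $\theta(v)=(e_{\bar v},\bar v)\in M\rtimes W$. Given an edge $\{a,b\}$, put $t=\bar a\bar b$. Multiplying out,
\[
\alt(\theta(a),\theta(b),n)=\bigl(e_{\bar a}+e_{t\bar a}+\dots+e_{t^{n-1}\bar a},\ \alt(\bar a,\bar b,n)\bigr).
\]
For $n=m_{ab}$, the first coordinate is the sum $\rho_{ab}$ of the $e_w$ over the $m_{ab}$ elements of the coset $\langle \bar a\bar b\rangle\bar a=\langle \bar b\bar a\rangle\bar b$. Both coordinates are then symmetric in $a$ and $b$, so $\theta$ extends to a homomorphism $A_\Gamma\to M\rtimes W$. It satisfies
\[
\theta(v^2)=(2e_{\bar v},1)\qquad\text{and}\qquad\theta(\delta_{ab})=(2\rho_{ab},1),
\]
the latter by taking $n=2m_{ab}$. Thus $\theta$ maps the three groups in the statement into $M$, and it suffices to check that the listed generators have linearly independent images.

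For \eqref{item:two}, this holds because $\bar a\ne\bar b$. For \eqref{item:path}, note that among $e_{\bar b},\rho_{ab},\rho_{bc}$ only $\rho_{ab}$ involves $e_{\bar a}$, as $\bar a\notin\langle\bar b,\bar c\rangle$, and similarly only $\rho_{bc}$ involves $e_{\bar c}$. For \eqref{item:edge}, note that $\rho_{ab}$ involves at least three basis elements, so it is not in the span of $e_{\bar a}$ and $e_{\bar b}$.
\end{proof}

\noindent Item \eqref{item:edge} will only be needed in Section~\ref{sec:JSJ}.

\begin{lemma}\label{lem:fix}
Let $T$ be a $VC$-tree for $A_\Gamma$.
\begin{enumerate}
\item\label{item:vertex} Every vertex of $\Gamma$ of valence at least two is elliptic.
\item\label{item:chunk} Let $\Lambda$ be a connected subgraph of $\Gamma$ which, as a graph in its own right, has no separating vertex. If all vertices of $\Lambda$ are elliptic, then they have a common fixed point.
\end{enumerate}
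\end{lemma}

\begin{proof}
\eqref{item:vertex} A vertex $b$ with distinct neighbours $a,c$ is centralised by $\langle b^2,\delta_{ab},\delta_{bc}\rangle$. Apply Lemmas~\ref{lem:rank}\eqref{item:path} and~\ref{lem:centraliser}.

\eqref{item:chunk} If not, the Helly property gives vertices $a,b$ of $\Lambda$ with disjoint fixed trees. Let $x$ be the midpoint of an edge of $T$ separating them. By Lemma~\ref{lem:rank}\eqref{item:two}, at most one vertex of $\Lambda$ fixes $x$, and it is neither $a$ nor $b$. Hence $\Lambda$ contains a path $a=v_0,\dots,v_n=b$ none of whose vertices fixes $x$. By Lemma~\ref{lem:artin}, the union $\Fix(v_0)\cup\dots\cup\Fix(v_n)$ is connected. It contains $\Fix(a)$ and $\Fix(b)$ but not $x$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
The implication (b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a). If (a) fails, then $\Gamma$ has at least three vertices and every $\Gamma-v$ is connected. It follows that $\Gamma$ is connected and that all its vertices have valence at least two. By Lemma~\ref{lem:fix}, $A_\Gamma$ fixes a point in every $VC$-tree.

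(a)$\Rightarrow$(b). We recall the well-known splittings. If $v$ is separating, then $\Gamma$ is the union of two full subgraphs $\Gamma_1,\Gamma_2$, each on at least two vertices, which meet only in $v$. In both $A_{\Gamma_i}$, the subgroup $\langle v\rangle$ is infinite and proper by Lemma~\ref{lem:rank}\eqref{item:two}, and comparing presentations gives $A_\Gamma=A_{\Gamma_1}*_{\langle v\rangle}A_{\Gamma_2}$.

Now let $\Gamma$ have exactly two vertices $a,b$. If they are not adjacent, then $A_\Gamma$ is the HNN extension $\langle a,a',b\mid bab^{-1}=a'\rangle$. If they span an edge with label $m$, the substitutions $r=ab$ and $s=\alt(a,b,m)$ give
\begin{equation}\label{eq:dihedral}
A_\Gamma=\begin{cases}
\langle a,r\mid ar^ka^{-1}=r^k\rangle&\text{if }m=2k,\\
\langle s,r\mid s^2=r^m\rangle&\text{if $m$ is odd}.
\end{cases}
\end{equation}
These are respectively an HNN extension and a non-trivial amalgam over $\Z$.
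\end{proof}

\begin{rem}
The argument is not specific to rank one. Let $k\ge0$, and suppose that $\Gamma$ has at least $k+2$ vertices and is connected after deleting any set of at most $k$ of them. Then $A_\Gamma$ does not split over virtually abelian subgroups of rank at most $k$. Indeed, each vertex $b$ has $k+1$ neighbours $a_i$, and the $k+2$ elements $b^2,\delta_{a_ib}$ have independent images under $\theta$, so $b$ is elliptic by the proof of Lemma~\ref{lem:centraliser}. The squares of the vertices also have independent images, so at most $k$ vertices fix a given edge, and the path in the proof of Lemma~\ref{lem:fix}\eqref{item:chunk} can avoid them all.
\end{rem}

\section{JSJ decomposition over virtually cyclic subgroups}\label{sec:JSJ}

\begin{defn}[\cite{GL}]\label{defn:JSJ}
A $VC$-tree for $G$ is \emph{universally elliptic} if each of its edge stabilisers fixes a point in every $VC$-tree for $G$. A minimal, universally elliptic $VC$-tree is a \emph{JSJ tree} if each of its vertex stabilisers fixes a point in every universally elliptic $VC$-tree. Its quotient graph of groups is then a \emph{JSJ decomposition over virtually cyclic subgroups}.
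\end{defn}

From now on $\Gamma$ is connected and has at least three vertices. In the terminology of \cite{JMS}, a \emph{big chunk} is a maximal connected full subgraph with no separating vertex of its own. A \emph{leaf} is an edge with an endpoint of valence one, its \emph{tip}, and it is \emph{even} or \emph{odd} according to its label. A leaf is a big chunk, and is the only one containing its tip; its other endpoint is separating.

Every edge lies in exactly one big chunk, and a vertex lies in more than one exactly when it is separating. Joining each separating vertex to the big chunks containing it yields a bipartite tree, the \emph{block-cut tree} of $\Gamma$ \cite[\S3.1]{Diestel}.

\begin{defn}[{\cite[Definition 3.8]{JMS}}]\label{defn:J}
On the block-cut tree, assign the group $A_\Lambda$ to each big chunk $\Lambda$, and the group $\langle v\rangle$ to each separating vertex $v$ and to the edges at $v$. Comparing presentations shows that this tree of groups has fundamental group $A_\Gamma$. The graph of groups $J(\Gamma)$ is obtained by refining it at every even leaf $\{a,b\}$, say with tip $b$ and label $2k$, as follows.
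\begin{itemize}
\item If $k=1$, write $\langle a,b\rangle$ as an HNN extension of $\langle a\rangle$ with stable letter $b$.
\item If $k\ge2$, put $r=ab$ and use \eqref{eq:dihedral} to write $\langle a,b\rangle=\langle a,r^k\rangle*_{\langle r^k\rangle}\langle r\rangle$, where $\langle a,r^k\rangle\cong\Z^2$.
\end{itemize}
In both cases, the edge coming from the separating vertex $a$ is attached to the new vertex whose group contains $a$.
\end{defn}

All edge groups of $J(\Gamma)$ are infinite cyclic. At a valence-one vertex of $J(\Gamma)$, the vertex group is either non-cyclic or of the form $\langle r\rangle$, so it properly contains the edge group. Hence the Bass--Serre tree has no vertex of valence one. It is therefore minimal: by cocompactness, a proper invariant subtree would have a vertex at maximal distance from it, and this vertex would have valence one.

\begin{thm}\label{thm:JSJ}
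Every vertex group of $J(\Gamma)$ fixes a point in every $VC$-tree for $A_\Gamma$. In particular, $J(\Gamma)$ is a JSJ decomposition over virtually cyclic subgroups.
\end{thm}

\begin{proof}
Fix a $VC$-tree. Every vertex of $\Gamma$ which is not a tip is elliptic, by Lemma~\ref{lem:fix}\eqref{item:vertex}. So is the tip $b$ of an odd leaf $\{a,b\}$, since the relation $(ab)^ka=b(ab)^k$, where $m_{ab}=2k+1$, conjugates it to $a$. Together with Lemma~\ref{lem:fix}\eqref{item:chunk}, this deals with the groups $\langle v\rangle$ for $v$ separating, and with the groups $A_\Lambda$ for $\Lambda$ not an even leaf.

There remain the groups $\langle r\rangle$ and $\langle a,r^k\rangle$ of a leaf with label $2k\ge4$. By Lemmas~\ref{lem:rank}\eqref{item:edge} and~\ref{lem:centraliser}, the element $\delta_{ab}=r^{2k}$ is elliptic, and hence so is $r$. The commuting elliptic elements $a$ and $r^k$ then have a common fixed point, by Lemma~\ref{lem:artin} with $m=2$.

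This proves the first assertion. As edge groups lie in vertex groups, both ellipticity conditions of Definition~\ref{defn:JSJ} follow.
\end{proof}

\end{document}
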